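# A sharp Poincaré inequality for Steinerberger curvature, and the Lichnerowicz constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a connected graph on $n\ge3$ vertices with distance matrix $D$, and suppose that $Dw=n\mathbf 1$ with $K=\min w>0$. Steinerberger proved the Lichnerowicz-type bound $\lambda_1\ge K/(2n)$, and classical diameter estimates improve this to $2K/n$. We prove $\lambda_1\ge 4K/n$. This follows from a Poincaré inequality in which each vertex is weighted by its own curvature, and for which we obtain the optimal constant. We also show that the $4$ in the eigenvalue bound cannot be replaced by any number larger than $16/3$. The geometric input is that any two vertices of a positively curved graph are joined by a geodesic that extends to a geodesic triangle whose other two sides avoid its edges.

## 1. Introduction

Let $G=(V,E)$ be a finite connected simple graph on $n$ vertices, with graph distance $d$. Put
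$$\mathcal E(f)=\sum_{uv\in E}(f(u)-f(v))^2,\qquad 
\lambda_1=\min_{f\ne0,\ \sum f=0}\frac{\mathcal E(f)}{\sum_z f(z)^2}.$$
Following Steinerberger [9], a *curvature* on $G$ is a function $w:V\to\mathbb R$ such that
$$\sum_{z\in V}d(v,z)\,w(z)=n\qquad\text{for all }v\in V. \tag{1}$$
It is *positive* if $K:=\min_z w(z)>0$. In that case we write $\|w\|=\sum_z w(z)$.

### Previous results

For positive curvature, Steinerberger proved a Bonnet–Myers theorem and a Lichnerowicz theorem [9, Theorems 1 and 3]:
$$\operatorname{diam}G\le\frac{2n}{\|w\|}\le\frac2K,\qquad\qquad \lambda_1\ge\frac{\|w\|}{2n^2}\ge\frac K{2n}. \tag{2}$$
The diameter bound is sharp, and Cushing, Kamtue, Law, Liu, Münch and Peyerimhoff [2] characterized its self-centered equality cases. The eigenvalue bound has the right order, since $n\lambda_1/K\to\pi^2$ along cycles. What remains is to find the constant.

Two inequalities from Mohar's paper [7] already improve it. The first, due to McKay, is $\lambda_1\ge4/(n\operatorname{diam}G)$. Together with the diameter bound in (2), it gives
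$$\lambda_1\ge\frac{2\|w\|}{n^2}\ge\frac{2K}n. \tag{3}$$
The second is $\frac1n\sum_{u,v}d(u,v)\ge 2/\lambda_1+(n-2)/2$. Together with (1), it gives
$$\lambda_1\ge \frac{2K}{n-K(n-2)/2}. \tag{4}$$
These are the best general bounds in terms of $w$ and $n$ that I know, and I take them as the benchmark. Later work on this curvature treats graph operations and the solvability of (1) [1, 2, 8], as well as directed analogues [4].

Equality holds in (3) for a single edge, so we assume $n\ge3$ from now on.

### New results

**Theorem 1.** *Let $n\ge3$ and let $w$ be a positive curvature on $G$. For every $f:V\to\mathbb R$, with $f_w=\|w\|^{-1}\sum_z w(z)f(z)$,*
$$\sum_{z\in V}w(z)\,(f(z)-f_w)^2\le\frac n4\,\mathcal E(f). \tag{5}$$
*The constant $1/4$ in (5) is best possible for every even $n\ge4$. As a consequence of (5),*
$$\lambda_1\ge\frac{4K}{n}. \tag{6}$$

The bound (6) is eight times Steinerberger's bound $K/(2n)$ and twice the bound $2K/n$ in (3). Since $K\le n/(n-1)$, it is also strictly stronger than (4), by a factor tending to $2$ as $K\to0$. For a graph in which all distance sums $\sum_z d(v,z)$ equal $T$, it reads $\lambda_1\ge4/T$.

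The proof rests on the following structural theorem, which also improves the total curvature bounds in (2) and (3). A *geodesic* is a shortest path, possibly of length zero.

**Theorem 2.** *Let $n\ge3$ and let $w$ be a positive curvature on $G$. For any distinct $x,y\in V$ there are a vertex $q$ and geodesics $P$ from $x$ to $y$, $Q_x$ from $x$ to $q$, and $Q_y$ from $y$ to $q$, such that neither $Q_x$ nor $Q_y$ shares an edge with $P$. Consequently,*
$$\lambda_1\ge\frac{6}{n\operatorname{diam}G}\ge\frac{3\|w\|}{n^2}. \tag{7}$$

Finally, cycles are not asymptotically extremal, and (6) is within a factor $4/3$ of optimal even for large graphs.

**Theorem 3.** *For every $\varepsilon>0$ there are arbitrarily large graphs with a positive curvature for which $\lambda_1<(16/3+\varepsilon)K/n$.*

Thus the optimal constant in the weighted inequality (5) is determined exactly. The optimal constant $c$ in $\lambda_1\ge cK/n$, for $n\ge3$, satisfies $4\le c\le16/3$. I do not determine its exact value.

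Bounding Poincaré constants by routing along paths is a standard method; see [3]. Here we route in two ways. One uses the geodesic on which $f$ is most expensive. The other, provided by Theorem 2, uses only the energy left over from that geodesic.

Throughout Sections 2–4, $w$ is a positive curvature, $\mu=w/\|w\|$ and $\alpha=n/\|w\|$. Thus $\mu$ is a probability measure of full support, and
$$\sum_z\mu(z)\,d(v,z)=\alpha\qquad\text{for all }v\in V. \tag{8}$$
For a path $\gamma$, we write $|\gamma|$ for its length and $\gamma[a,b]$ for its subpath from $a$ to $b$.

## 2. Geodesic triangles: proof of Theorem 2

For adjacent vertices $u,v$, let $W(u,v)=\{z:d(z,u)<d(z,v)\}$. Since $d(z,u)-d(z,v)\in\{-1,0,1\}$, subtracting (8) at $u$ and at $v$ gives
$$\mu(W(u,v))=\mu(W(v,u))\le\tfrac12. \tag{9}$$
This is a weighted form of the distance-balanced condition studied by Handa [5]. For bridges, the identity appears in [1, 2].

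**The graph has no bridge.** Suppose $uv$ is a bridge. Then $W(u,v)$ and $W(v,u)$ are its two sides, and each has mass $1/2$. Since $n\ge3$, we may assume that $u$ has a neighbour $u'\ne v$. Then $W(u,u')\supseteq W(v,u)\cup\{u\}$ has mass greater than $1/2$, contradicting (9).

Call an edge *forced for $(a,b)$* if it lies on every geodesic from $a$ to $b$.

**Lemma 4.** *If no edge is forced for both $(a,b)$ and $(a,c)$, then there are edge-disjoint geodesics from $a$ to $b$ and from $a$ to $c$. The case $b=c$ is allowed.*

*Proof.* Form the digraph with an arc $u\to v$ for every edge $uv$ with $d(a,v)=d(a,u)+1$. Its directed paths starting at $a$ are exactly the geodesics starting at $a$. Add a sink with one arc from $b$ and one from $c$; these are parallel arcs if $b=c$. By hypothesis, no single arc separates $a$ from the sink. Menger's theorem gives two arc-disjoint paths from $a$ to the sink, and each uses a different one of the two added arcs. ∎

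Fix distinct vertices $x,y$. If no edge is forced for $(x,y)$, Lemma 4 gives two edge-disjoint geodesics $P,Q_x$ from $x$ to $y$. We then take $q=y$ and $Q_y$ trivial.

Otherwise, let $u_1v_1,\dots,u_mv_m$ be the edges forced for $(x,y)$, ordered and oriented by increasing distance from $x$. Define
$$C_x=\{z:u_1v_1\text{ is forced for }(x,z)\},\qquad C_y=\{z:u_mv_m\text{ is forced for }(y,z)\}.$$

**Step 1: $C_x\cup C_y\ne V$.** We have $C_x\subseteq W(v_1,u_1)$ and $C_y\subseteq W(u_m,v_m)$. By (9), both sets have mass at most $1/2$. Suppose that they cover $V$. Since $\mu$ has full support, they are then disjoint.

Any geodesic from $x$ to $v_1$, followed by any geodesic from $v_1$ to $y$, is a geodesic from $x$ to $y$. If $m\ge2$, its first part must contain $u_1v_1$ and its second part must contain $u_mv_m$. This would give $v_1\in C_x\cap C_y$. Hence $m=1$, and we write $uv=u_1v_1$.

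We have $x\in C_y$ and $y\in C_x$, and $uv$ is not a bridge. So there is an edge $ab\ne uv$ with $a\in C_y$ and $b\in C_x$. Since $a\notin C_x$, some geodesic from $x$ to $a$ avoids $uv$. Appending $ab$ to it cannot give a geodesic, because $b\in C_x$. Therefore $d(x,b)\le d(x,a)$, and
$$d(x,u)+1+d(v,b)=d(x,b)\le d(x,a)\le d(x,u)+d(u,a).$$
Thus $d(v,b)<d(u,a)$. Exchanging the roles of $x$ and $y$ gives $d(u,a)<d(v,b)$, a contradiction.

**Step 2: the three geodesics.** Choose $q\notin C_x\cup C_y$. We use the following observation.

> $(*)$ A geodesic that starts at $x$ and avoids the edge $u_1v_1$ contains no vertex of any geodesic from $v_1$ to $y$.

Indeed, switching from the first geodesic to the second at a common vertex would give a geodesic from $x$ to $y$ that avoids $u_1v_1$.

Some geodesic from $x$ to $q$ avoids $u_1v_1$. By $(*)$ it avoids all the edges $u_iv_i$. Lemma 4 therefore gives edge-disjoint geodesics $P'$ from $x$ to $y$ and $Q_x$ from $x$ to $q$. Since $P'$ contains $u_1v_1$, the path $Q_x$ avoids that edge.

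Symmetrically, there are edge-disjoint geodesics $P''$ from $x$ to $y$ and $Q_y$ from $y$ to $q$, and $Q_y$ avoids $u_mv_m$.

Let $P$ be $P'[x,v_1]$ followed by $P''[v_1,y]$. This is a geodesic from $x$ to $y$.

- The path $Q_x$ shares no edge with $P[x,v_1]\subseteq P'$. By $(*)$, it shares no vertex with $P[v_1,y]$.
- The path $Q_y$ shares no edge with $P[u_1,y]\subseteq P''$. By the symmetric form of $(*)$, it shares no vertex with $P[x,u_m]\supseteq P[x,u_1]$.

This proves the first assertion of Theorem 2.

**Step 3: proof of (7).** Let $f\ne0$ have sum zero. Choose $x$ and $y$ where $f$ is largest and smallest, and put $\Omega=f(x)-f(y)$. The union $Q_x\cup Q_y$ contains a path from $x$ to $y$ of length at most $2\operatorname{diam}G$, and this path is edge-disjoint from $P$. Cauchy–Schwarz on the two paths gives
$$\mathcal E(f)\ge\frac{\Omega^2}{\operatorname{diam}G}+\frac{\Omega^2}{2\operatorname{diam}G}.$$
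On the other hand,
$$\sum_z f(z)^2\le\sum_z\Big(f(z)-\frac{f(x)+f(y)}2\Big)^2\le \frac{n\Omega^2}4.$$
This proves the first inequality in (7). The second follows from the diameter bound in (2). ∎

## 3. Routing around a geodesic

Fix an orientation of each edge, and give $\mathbb R^E$ the standard inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|_2$. The value of a vector on a reversed edge is understood to change sign. Put $df(u,v)=f(u)-f(v)$, so that $\|df\|_2^2=\mathcal E(f)$.

A *unit flow from $z$ to $q$* is a vector $\theta\in\mathbb R^E$ such that
$$\langle d\varphi,\theta\rangle=\varphi(z)-\varphi(q)\qquad\text{for all }\varphi:V\to\mathbb R.$$
A path $\gamma$ defines a unit flow $\chi_\gamma$, equal to $1$ on its edges in the direction of travel and $0$ elsewhere. It satisfies $\|\chi_\gamma\|_2^2=|\gamma|$.

**Lemma 5.** *Let $P=(p_0,\dots,p_L)$ be a geodesic with $p_0=x$, and put $\Pi_j=\chi_{P[p_0,p_j]}$. Let $Q$ be a geodesic from $x$ to $q$ that shares no edge with $P$. Then for every vertex $z$ there is a unit flow $\theta$ from $z$ to $q$ with*
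$$\|\theta\|_2^2\le d(z,q)\qquad\text{and}\qquad\langle\theta,\Pi_j\rangle\le0\quad(0\le j\le L).$$

*Proof.* Take a geodesic $\gamma$ from $z$ to $q$, and let $r$ be its first vertex on $Q$. We may assume that $\gamma[r,q]=Q[r,q]$. If $\gamma$ traverses no edge of $P$ in the forward direction, then $\theta=\chi_\gamma$ works.

Otherwise such an edge lies on $\gamma[z,r]$. Let $p_i$ and $p_k$ be the first and last vertices of $\gamma[z,r]$ on $P$. Since both paths are geodesics, the indices of their common vertices are monotone along $\gamma$. Since there is a forward edge, $i<k$.

Put $A=\gamma[z,p_i]$ and $S=\gamma[p_k,r]$. Neither contains an edge of $P$ or of $Q$. We have
$$d(z,q)=|A|+(k-i)+|S|+|Q[r,q]|,\qquad |Q[x,r]|\le k+|S|, \tag{10}$$
where the inequality holds because $Q$ is a geodesic.

Consider two walks from $z$ to $q$. The first follows $A$, $P[p_i,p_k]$, $S$ and $Q[r,q]$. The second follows $A$, runs backwards along $P$ to $x$, and then follows $Q$. Put $s=(k-i)/k$, and let $\theta$ be the average of their unit flows with weights $1-s$ and $s$. Then $\theta$ is supported on six edge-disjoint paths, with these values:

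| path | $A$ | $P[x,p_i]$ | $P[p_i,p_k]$ | $S$ | $Q[x,r]$ | $Q[r,q]$ |
|---|---|---|---|---|---|---|
| value of $\theta$ | $1$ | $-s$ | $1-s$ | $1-s$ | $s$ | $1$ |

As a function of $j$, the quantity $\langle\theta,\Pi_j\rangle$ decreases from $0$ until $j=i$. It then increases until $j=k$, where it equals $-si+(1-s)(k-i)=0$, and it is constant afterwards. So it is never positive.

Using $i=(1-s)k$, $k-i=sk$ and (10), the four middle paths contribute at most
$$s^2(1-s)k+(1-s)^2sk+(1-s)^2|S|+s^2(k+|S|)
=sk+\big((1-s)^2+s^2\big)|S|$$
to $\|\theta\|_2^2$. This is at most $(k-i)+|S|$. Hence $\|\theta\|_2^2\le d(z,q)$ by (10). ∎

The next lemma controls $f-f(q)$ using only the energy left after paying for the change of $f$ along $P$.

**Lemma 6.** *Let $x,y,q$ be as in Theorem 2. Suppose $f(x)>f(y)$, and put $\kappa=(f(x)-f(y))^2/d(x,y)$. Then there are $a,b\ge0$ with $a^2+b^2\le\mathcal E(f)-\kappa$ such that*
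$$-b\sqrt{d(z,q)}\le f(z)-f(q)\le a\sqrt{d(z,q)}\qquad\text{for all }z\in V.$$

*Proof.* Write $P=(p_0,\dots,p_L)$, define $\Pi_j$ as in Lemma 5, and put $\Pi=\Pi_L$. Let
$$\beta=\frac{f(x)-f(y)}L>0,\qquad t=f(q),\qquad g=(f-t)_+,\qquad h=(t-f)_+.$$
Then $df=dg-dh$, and $dg(e)\,dh(e)\le0$ on every edge $e$. Since $\langle df,\Pi\rangle=\beta L$ and $\|\Pi\|_2^2=L$,
$$\|df-\beta\Pi\|_2^2=\mathcal E(f)-\kappa. \tag{11}$$

For a convex combination $\pi$ of $\Pi_0,\dots,\Pi_L$, define
$$\omega_+=dg-\beta\pi,\qquad\omega_-=-dh-\beta(\Pi-\pi).$$
Then $\omega_++\omega_-=df-\beta\Pi$. We choose $\pi$ so that $\langle\omega_+,\omega_-\rangle\ge0$.

*Case $t\le f(y)$.* Take $\pi=\Pi$. Since $h(x)=h(y)=0$, we get $\langle\omega_+,\omega_-\rangle=-\langle dg,dh\rangle\ge0$.

*Case $t\ge f(x)$.* Take $\pi=\Pi_0=0$. Since $g(x)=g(y)=0$, we again get $\langle\omega_+,\omega_-\rangle=-\langle dg,dh\rangle\ge0$.

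*Case $f(y)<t<f(x)$.* Choose an edge $e=(p_j,p_{j+1})$ with $f(p_j)\ge t>f(p_{j+1})$. Put
$$\rho=\frac{f(p_j)-t}{df(e)}\in[0,1),\qquad \pi=(1-\rho)\Pi_j+\rho\,\Pi_{j+1}.$$
Then $\omega_+(e)=\rho(df(e)-\beta)$ and $\omega_-(e)=(1-\rho)(df(e)-\beta)$. Summing over all edges, and telescoping along the two remaining parts of $P$, gives
$$\begin{aligned}\langle\omega_+,\omega_-\rangle={}&\rho(1-\rho)(df(e)-\beta)^2-\sum_{e'\ne e}dg(e')\,dh(e')\\&+\beta\big(h(x)-h(p_j)\big)-\beta\big(g(p_{j+1})-g(y)\big).\end{aligned}$$
The first line is nonnegative, and all four function values in the second line are zero.

In each case set $a=\|\omega_+\|_2$ and $b=\|\omega_-\|_2$. By (11),
$$a^2+b^2\le\|\omega_++\omega_-\|_2^2=\mathcal E(f)-\kappa.$$

Fix $z$. Lemma 5, applied to $P$ and $Q_x$, gives a unit flow $\theta$ from $z$ to $q$ with $\|\theta\|_2^2\le d(z,q)$ and $\langle\theta,\pi\rangle\le0$. Since $g(q)=0$,
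$$g(z)=\langle dg,\theta\rangle=\langle\omega_+,\theta\rangle+\beta\langle\pi,\theta\rangle\le a\sqrt{d(z,q)}.$$

The initial segments of the reversal of $P$ have flows $-(\Pi-\Pi_j)$. So Lemma 5, applied to this reversal and $Q_y$, gives a unit flow $\theta'$ from $z$ to $q$ with $\|\theta'\|_2^2\le d(z,q)$ and $\langle\theta',\Pi-\pi\rangle\ge0$. Since $h(q)=0$,
$$h(z)=\langle dh,\theta'\rangle=-\langle\omega_-,\theta'\rangle-\beta\langle\Pi-\pi,\theta'\rangle\le b\sqrt{d(z,q)}.$$
These two estimates prove the lemma. ∎

## 4. Proof of Theorem 1

Write $\mathbb E$ for the mean with respect to $\mu$, and $\|\cdot\|_\mu$ for the norm of $L^2(\mu)$. We may assume that $f$ is nonconstant and $\mathbb Ef=0$. Put
$$\sigma^2=\mathbb Ef^2,\qquad H=\max|f|,\qquad\kappa=\max_{x\ne y}\frac{(f(x)-f(y))^2}{d(x,y)}.$$

**First estimate.** Choose $z_0$ with $|f(z_0)|=H$. By the definition of $\kappa$ and by (8),
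$$H^2+\sigma^2=\mathbb E(f-f(z_0))^2\le\kappa\,\mathbb E\,d(z_0,\cdot)=\kappa\alpha. \tag{12}$$

**Second estimate.** Choose $x,y$ attaining $\kappa$, with $f(x)>f(y)$. Take $q$ from Theorem 2 and $a,b$ from Lemma 6. As before, let $t=f(q)$, $g=(f-t)_+$ and $h=(t-f)_+$. Put
$$\alpha_+=\sum_{f(z)>t}\mu(z)d(z,q),\qquad\alpha_-=\sum_{f(z)<t}\mu(z)d(z,q).$$
By (8), $\alpha_++\alpha_-\le\alpha$. Lemma 6 and Cauchy–Schwarz give
$$\|g\|_\mu+\|h\|_\mu\le a\sqrt{\alpha_+}+b\sqrt{\alpha_-}\le\sqrt{(\mathcal E(f)-\kappa)\,\alpha}. \tag{13}$$

**Combining the estimates.** The functions $H+f$ and $H-f$ are nonnegative, and both have $L^2(\mu)$ norm $\sqrt{H^2+\sigma^2}$. Using $\mathbb Ef=0$, then Cauchy–Schwarz, then (12) and (13), we obtain
$$\begin{aligned}
2\sigma^2&=\mathbb E\big[(f-t)(H+f)\big]+\mathbb E\big[(t-f)(H-f)\big]\\
&\le\mathbb E\big[g\,(H+f)\big]+\mathbb E\big[h\,(H-f)\big]\\
&\le\big(\|g\|_\mu+\|h\|_\mu\big)\sqrt{H^2+\sigma^2}\\
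&\le\alpha\sqrt{\kappa\,(\mathcal E(f)-\kappa)}\\
&\le\frac\alpha2\,\mathcal E(f).
\end{aligned}$$
Multiplying by $\|w\|/2$ and using $\alpha\|w\|=n$ proves (5).

Now let $f$ be any function with $\sum_z f(z)=0$. Then
$$K\sum_z f(z)^2\le K\sum_z(f(z)-f_w)^2\le\sum_z w(z)(f(z)-f_w)^2\le\frac n4\,\mathcal E(f).$$
This proves (6).

**Sharpness of (5).** Let $G$ be the cycle on $\mathbb Z/2k\mathbb Z$, with $k\ge2$. Since $d(v,z)+d(v,z+k)=k$, every function $w$ with $w(z)=w(z+k)$ and total mass $4$ satisfies (1). For $0<\varepsilon<1$, take the positive curvature
$$w=2(1-\varepsilon)\mathbf 1_{\{0,k\}}+\frac{2\varepsilon}{k},$$
and let $f=d(0,\cdot)-k/2$. Then $f_w=0$ and $\sum_z w(z)f(z)^2\ge(1-\varepsilon)k^2$, while $\frac n4\mathcal E(f)=k^2$. Letting $\varepsilon\to0$ completes the proof. ∎

**Remark.** Positivity cannot be weakened to nonnegativity in (5). On the path with vertices $1,\dots,n$, the curvature is $n/(n-1)$ at the two ends and $0$ elsewhere. For $f(i)=i$, the left side of (5) equals $\frac n2\mathcal E(f)$.

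## 5. Proof of Theorem 3

We thicken parts of a cycle. Blow-ups of cycles were used by Miklavič and Šparl [6] to construct distance-balanced graphs of low connectivity. Our graphs combine cliques with long ladders and have nonconstant curvature.

**The graph.** Fix integers $a\ge1$ and $\ell\ge2$, and let $N=2a+1+2\ell$. Let $C$ be the cycle on $\mathbb Z/2N\mathbb Z$, with distance $d_C$. Partition its vertices into $4a+6$ consecutive arcs of sizes
$$\underbrace{1,\dots,1}_{2a+1},\ \ell,\ \ell,\ \underbrace{1,\dots,1}_{2a+1},\ \ell,\ \ell .$$
Call the arcs alternately *thick* and *thin*. The antipodal map $t\mapsto t+N$ shifts this list by the odd number $2a+3$. It therefore exchanges each thick arc with a thin arc of the same size.

For an arc $I$, put
$$m_I=\begin{cases}1&\text{if $I$ is thin},\\ 2\ell+1&\text{if $I$ is thick and }|I|=1,\\ 2&\text{if $I$ is thick and }|I|=\ell.\end{cases}$$
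The vertices of $G$ are the pairs $(t,i)$ with $t\in I$ and $1\le i\le m_I$. The edges are as follows.

- The vertices over a single position $t$ form a clique.
- If $t$ and $t+1$ lie in the same arc, then $(t,i)$ is joined to $(t+1,i)$ for each $i$.
- If $t$ and $t+1$ lie in different arcs, then every vertex over $t$ is joined to every vertex over $t+1$.

The distances in $G$ are
$$d\big((t,i),(s,j)\big)=d_C(t,s)+\begin{cases}1&\text{if $t,s$ lie in the same arc and }i\ne j,\\0&\text{otherwise.}\end{cases} \tag{14}$$
To see this, note that each edge changes the position by at most one. If $t$ and $s$ lie in different arcs, a geodesic of $C$ lifts to $G$, because the index can be changed freely between arcs. If they lie in the same arc, the unique geodesic of $C$ between them stays in that arc, and changing the index costs exactly one extra step.

**The curvature.** Define $M$ on $C$ by
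$$M(t)=\begin{cases}1&\text{on thin arcs of size }1,\\ 2\ell+1&\text{on thick arcs of size }1,\\ \ell+2&\text{at the two ends of each thick arc of size }\ell,\\ 2&\text{at all other positions.}\end{cases}$$
Put $w_0(t,i)=M(t)/m_I$ for $t\in I$. Then
$$\min w_0=1,\qquad\|w_0\|=(2a+1)(2\ell+2)+12\ell.$$
Every thick arc $I$ satisfies $(1-1/m_I)\sum_{t\in I}M(t)=2\ell$. Let $\tau$ be the indicator function of the thick positions. By (14),
$$(Dw_0)(t,i)=U(t)+2\ell\,\tau(t),\qquad\text{where }U(t)=\sum_s d_C(t,s)M(s).$$

Write $\Delta\varphi(t)=\varphi(t+1)-2\varphi(t)+\varphi(t-1)$. The function $\Delta d_C(\cdot,s)$ equals $2$ at $s$, equals $-2$ at $s+N$, and vanishes elsewhere. Hence
$$\Delta U(t)=2\big(M(t)-M(t+N)\big).$$

At a thick position $t$, the difference $M(t)-M(t+N)$ is $\ell$ times the number of thin neighbours of $t$. That is,
$$M(t)-M(t+N)=-\ell\,\Delta\tau(t).$$
Both sides change sign under $t\mapsto t+N$, so the identity also holds at thin positions. Therefore $\Delta(U+2\ell\tau)=0$ on $C$, and $Dw_0$ is equal to a constant $T$.

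It follows that $w=(n/T)w_0$ is a positive curvature with $K=n/T$. Adding the values of $Dw_0$ at two antipodal positions gives $2T=N\|w_0\|+2\ell$. So, for fixed $a$ and $\ell\to\infty$,
$$\frac nK=T=(4a+14+o(1))\,\ell^2. \tag{15}$$

**The test function.** We define $f$ to depend only on the position. Let $f=0$ over the first run of $2a+1$ singleton arcs, and $f=1$ over the second run. These runs are connected by two stretches, each consisting of one thin and one thick arc of size $\ell$. On each stretch, let $f$ be monotone, unchanged across the junctions between arcs, and affine on each arc. Let it change by $2/3$ along the thin arc and by $1/3$ along the thick arc. Then
$$\mathcal E(f)=2\cdot\frac{(2/3)^2+2\,(1/3)^2}{\ell-1}=\frac4{3(\ell-1)}.$$

Each run of singleton arcs contains at least $a$ thick arcs, and so has at least $2a\ell$ vertices over it. For every real $c$, therefore,
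$$\sum_z(f(z)-c)^2\ge2a\ell\,\big(c^2+(1-c)^2\big)\ge a\ell.$$
Thus $\lambda_1\le4/\big(3a\ell(\ell-1)\big)$. With (15), this gives
$$\limsup_{\ell\to\infty}\frac{n\lambda_1}K\le\frac{16}3+\frac{56}{3a}.$$
Taking first $a$ and then $\ell$ large proves the theorem. ∎

If (1) has several solutions, passing to one that maximizes $K$, as in [9], can only decrease $n\lambda_1/K$. So Theorem 3 also holds under that convention.
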